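\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\Hmix}{H^{\mu_1,\mu_2}_{x,y}}
\newcommand{\subl}{\mathcal{L}_{sub}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Kernel conditions for Schatten classes]
{Kernel conditions for Schatten classes on compact manifolds: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the criterion of Delgado and Ruzhansky for an
integral operator on a closed manifold, with kernel of mixed Sobolev
regularity, to lie in a Schatten class. The proof consists of Parseval's
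identity in coordinate charts, a dimension count and Bessel's inequality.
It needs neither spectral estimates for elliptic operators nor the
multiplication property of Schatten classes, and it bounds each singular
value individually. The criteria for the trace class and for
sub-Laplacians on compact Lie groups follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $n\geq 1$ with a smooth
positive density $dx$. This paper is concerned with the singular values of
the operator
\begin{equation}\label{EQ:T}
(Tf)(x)=\int_M K(x,y)f(y)\,dy,\qquad K\in L^2(M\times M),
\end{equation}
on $L^2(M)$. Delgado and Ruzhansky proved in \cite[Theorem 3.6]{DR14} that
$T$ lies in the Schatten class $S_r$ for all
$r>\frac{2n}{n+2(\mu_1+\mu_2)}$ whenever $K$ has mixed Sobolev regularity
of order $\mu_1\geq0$ in $x$ and $\mu_2\geq 0$ in $y$. Our purpose is to
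prove this theorem, for the whole range of parameters, by elementary means.
For the earlier history of such criteria we refer to the survey of Birman
and Solomyak \cite{BS}.

The proof in \cite{DR14}, and its shorter abstract version in \cite{DR21},
follow the factorisation method of Gohberg and Krein \cite{GK}. One writes
$T$ as a Hilbert--Schmidt operator placed between two negative powers of an
elliptic operator, and then invokes two theorems. The first determines the
Schatten classes of these powers. It is derived in \cite{DR14} from the
behaviour of pseudo-differential kernels near the diagonal, and it also
follows from Weyl's law. The second is the inclusion $S_pS_q\subset S_r$
for $\frac1r=\frac1p+\frac1q$, including exponents below $1$, which rests
on Horn's inequalities \cite{Horn}. Rates of decay for the singular values
are obtained in \cite{DR21} from spectral asymptotics.

An older method, going back to Schmidt \cite{Schmidt} and Weyl \cite{Weyl},
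is to approximate $K$ in mean square by kernels of finite rank. For
periodic functions of mixed smoothness the sharp rates of such
approximation are due to Temlyakov, see \cite{BT} and the references there.
Products of domains were treated by Griebel, Harbrecht and Schneider
\cite{GHS}. They use wavelet bases and the approximation theory of sparse
tensor product spaces, sum the ranks over the scales, and optimise the
shape of the sparse grid.

We follow the method of Schmidt and Weyl, and observe that a single
truncation suffices. Let $P$ cut off the Fourier series of a function, in
each chart, at frequency $R$, and let $Q=I-P$. Then
\begin{equation}\label{EQ:idea}
K=P_xK+P_yQ_xK+Q_xQ_yK,
\end{equation}
where the subscript indicates the variable acted upon. The first two terms
have rank $O(R^n)$, the third has $L^2$-norm $O(R^{-\mu_1-\mu_2})$, and the
theorem follows by counting dimensions. Neither of the two theorems behind
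the factorisation proof is used or reproved, and no wavelets or sums over
scales appear. Since $P$ is not required to be a projection, or even to
produce continuous functions, a manifold is no harder than a torus.

The ingredients are classical, and only their combination into a proof of
the theorem is offered as our contribution. The splitting \eqref{EQ:idea}
is the Boolean sum, or blending, construction of approximation theory, see
Gordon \cite{Gordon}. On the torus, a corresponding selection of
frequencies occurs in \cite[Section 4]{BT}. The dimension count, Lemma
\ref{LEM:Schmidt}, is a weak form of Schmidt's approximation theorem, and
we include its proof.

To fix the notation, recall that the singular values
$s_1(T)\geq s_2(T)\geq\dots\geq 0$ of a compact operator $T$ are the square
roots of the eigenvalues of $T^*T$, repeated according to multiplicity. For
$0<r<\infty$ one writes $T\in S_r$ if $\sum_k s_k(T)^r<\infty$, and $S_1$
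is the trace class. The operator \eqref{EQ:T} is compact, with
$s_1(T)\leq\|K\|_{L^2}$. For the usual Sobolev spaces the result takes the
following form, which contains \cite[Theorem 1.1]{DR14}.

\begin{thm}\label{THM:isotropic}
Let $\mu\geq 0$ and $K\in H^\mu(M\times M)$. Then
$s_k(T)=O(k^{-\frac12-\frac\mu n})$. Consequently $T\in S_r(L^2(M))$ for
every $r>\frac{2n}{n+2\mu}$.
\end{thm}

In Section \ref{SEC:Fourier} we define the truncation, and in Section
\ref{SEC:Schatten} we prove the main result, Theorem \ref{THM:main}. The
remaining sections are complements. Section \ref{SEC:trace} deals with
Theorem \ref{THM:isotropic} and the trace class, and Section
\ref{SEC:hypo} with conditions given by operators that need not be
elliptic. Throughout, $C$ denotes constants which may depend on $M$ and on
the fixed charts, orders and operators, but not on $f$, $K$, $R$ or $k$.

\section{Fourier analysis in local coordinates}
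\label{SEC:Fourier}

We begin by recalling the Sobolev spaces on $M$. Cover $M$ by charts
$\kappa_\alpha:U_\alpha\to(-\pi,\pi)^n$, $\alpha=1,\dots,L$, each of which
is onto and extends to a chart near $\overline{U_\alpha}$. In these
coordinates $dx$ is comparable to Lebesgue measure. Choose
$\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum_\alpha\chi_\alpha=1$.

For $\xi\in\Zn$ put $|\xi|=\max_i|\xi_i|$, and let $e_{\alpha,\xi}$ be the
function equal to $e^{i\xi\cdot\kappa_\alpha}$ on $U_\alpha$ and to zero
elsewhere. For $f\in L^2(M)$, let $\widehat f(\alpha,\xi)$ be the Fourier
coefficients of $(\chi_\alpha f)\circ\kappa_\alpha^{-1}$ on the cube.
Adding the Fourier series of the functions $\chi_\alpha f$ gives
\begin{equation}\label{EQ:expansion}
f=\sum_{\alpha=1}^L\sum_{\xi\in\Zn}\widehat f(\alpha,\xi)\,e_{\alpha,\xi}
\quad\text{in } L^2(M).
\end{equation}
For $\mu\geq0$, the space $H^\mu(M)$ is defined as usual by the finiteness
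of
\begin{equation}\label{EQ:Sobolev}
\|f\|_{H^\mu}^2=\sum_{\alpha=1}^L\sum_{\xi\in\Zn}
(1+|\xi|)^{2\mu}\,|\widehat f(\alpha,\xi)|^2 .
\end{equation}
For an integer $R\geq1$ we define bounded operators on $L^2(M)$ by
\[
P_Rf:=\sum_{\alpha=1}^L\sum_{|\xi|<R}\widehat f(\alpha,\xi)\,e_{\alpha,\xi},
\qquad Q_R:=I-P_R .
\]

\begin{lem}\label{LEM:tail}
We have $\rank P_R\leq L(2R)^n$ and, for each $\mu\geq 0$,
\[
\|Q_Rf\|_{L^2}\leq CR^{-\mu}\|f\|_{H^\mu},\qquad f\in H^\mu(M).
\]
\end{lem}

\begin{proof}
The sum defining $P_R$ has $L(2R-1)^n$ terms. By \eqref{EQ:expansion} and
Parseval's identity in each of the $L$ cubes,
\[
\|Q_Rf\|_{L^2}^2\leq C\sum_{\alpha=1}^L\sum_{|\xi|\geq R}
|\widehat f(\alpha,\xi)|^2\leq CR^{-2\mu}\|f\|_{H^\mu}^2 .\qedhere
\]
\end{proof}

\section{Schatten classes on compact manifolds}
\label{SEC:Schatten}

We say that a kernel has {\em rank at most} $N$ if it is of the form
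$\sum_{i=1}^N g_i(x)h_i(y)$ with $g_i,h_i\in L^2(M)$. The following lemma
converts approximation by such kernels into a bound for singular values.

\begin{lem}\label{LEM:Schmidt}
Let $T$ be given by \eqref{EQ:T}, and let $D$ be a kernel of rank at most
$N$. Then
\[
N\,s_{2N}(T)^2\leq\|K-D\|_{L^2(M\times M)}^2 .
\]
\end{lem}

\begin{proof}
Write $D=\sum_{i=1}^N g_i(x)h_i(y)$. Let $V$ be spanned by $2N$ orthonormal
eigenvectors of $T^*T$ with eigenvalues $s_1(T)^2,\dots,s_{2N}(T)^2$, so
that $\|Tf\|_{L^2}\geq s_{2N}(T)\|f\|_{L^2}$ for $f\in V$. The $N$
equations $\int_M h_if\,dy=0$ define a subspace of $V$ of dimension at
least $N$, in which we choose orthonormal functions $f_1,\dots,f_N$. Then
$Tf_l(x)=\int_M(K-D)(x,y)f_l(y)\,dy$, and Bessel's inequality in $y$ gives
\[
N\,s_{2N}(T)^2\leq\int_M\sum_{l=1}^N|Tf_l(x)|^2\,dx
\leq\int_M\int_M|(K-D)(x,y)|^2\,dy\,dx.\qedhere
\]
\end{proof}

For a bounded operator $B$ on $L^2(M)$ and $F\in L^2(M\times M)$, we write
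$B_xF$ and $B_yF$ for the result of applying $B$ in the first and in the
second variable. By Fubini's theorem both have $L^2$-norm at most
$\|B\|\,\|F\|_{L^2}$, and both have rank at most $\rank B$. Operators
acting in different variables commute, since they do so on products
$g(x)h(y)$.

We now recall the spaces of \cite[Definition 3.5]{DR14}.

\begin{defn}\label{DEF:mixed}
For $j=1,2$, let $\mu_j\geq0$, let $E_j$ be a positive elliptic classical
pseudo-differential operator on $M$ of order $\nu_j>0$, and put
$B_j:=(I+E_j)^{-\mu_j/\nu_j}$. A kernel $K$ belongs to $\Hmix(M\times M)$
if $(I+E_1)_x^{\mu_1/\nu_1}(I+E_2)_y^{\mu_2/\nu_2}K$ is square integrable,
that is, if
\begin{equation}\label{EQ:mixed}
K=(B_1)_x(B_2)_yA\quad\text{with}\quad A\in L^2(M\times M).
\end{equation}
Its norm is $\|K\|_{\Hmix}:=\|A\|_{L^2}$.
\end{defn}

This definition rests on the standard description of Sobolev spaces by
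elliptic operators: $B_j$ is an isomorphism of $L^2(M)$ onto $H^{\mu_j}(M)$,
see \cite{Seeley, Shubin}. We use only that
\begin{equation}\label{EQ:B}
B_j:L^2(M)\to H^{\mu_j}(M)\quad\text{is bounded.}
\end{equation}

We can now state the main result.

\begin{thm}\label{THM:main}
Let $M$ be a closed manifold of dimension $n$, let $\mu_1,\mu_2\geq0$, and
let $K\in\Hmix(M\times M)$. Then the operator \eqref{EQ:T} satisfies
\begin{equation}\label{EQ:main}
s_k(T)\leq C\,k^{-\frac12-\frac{\mu_1+\mu_2}{n}}\,\|K\|_{\Hmix},
\qquad k\geq1 .
\end{equation}
In particular, $T\in S_r(L^2(M))$ for every
$r>\frac{2n}{n+2(\mu_1+\mu_2)}$.
\end{thm}

\begin{rem}
The reason why $\mu_1$ and $\mu_2$ add up is best seen by regarding $K$ as
an infinite matrix of Fourier coefficients. Its first $m$ rows and first
$m$ columns, taken in their entirety, form a matrix of rank at most $2m$.
Every remaining entry has high frequency in both variables, and so profits
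from both regularities.
\end{rem}

\begin{rem}
Property \eqref{EQ:B} serves only to translate the hypothesis into local
coordinates. It does not involve eigenvalues, and holds equally for the
Laplacian on $\mathbb R^n$. In Proposition \ref{PROP:general} we show that
the basic elliptic estimate can take its place, so that the calculus of
fractional powers is not needed either.
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Put $\mu=\mu_1+\mu_2$ and $N_R=2L(2R)^n$, and let $A$ be as in
\eqref{EQ:mixed}. By Lemma \ref{LEM:tail}, the kernel
\[
D:=(P_R)_xK+(P_R)_y(Q_R)_xK
\]
has rank at most $N_R$. The remainder is
\[
K-D=(Q_R)_x(Q_R)_yK=(Q_RB_1)_x(Q_RB_2)_yA,
\]
and $\|Q_RB_j\|\leq CR^{-\mu_j}$ by Lemma \ref{LEM:tail} and \eqref{EQ:B}.
Hence Lemma \ref{LEM:Schmidt} gives
\begin{equation}\label{EQ:subsequence}
s_{2N_R}(T)\leq N_R^{-1/2}\|K-D\|_{L^2}
\leq CR^{-\frac n2-\mu}\|A\|_{L^2}.
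\end{equation}
For $k\geq 2N_1$, take the largest $R$ with $2N_R\leq k$. Then
$s_k(T)\leq s_{2N_R}(T)$ and $k<2N_{R+1}\leq CR^n$, so \eqref{EQ:main}
follows. For $k<2N_1$ it follows from
$s_k(T)\leq\|K\|_{L^2}\leq\|A\|_{L^2}$. Finally, $\sum_k s_k(T)^r$
converges when $r(\frac12+\frac\mu n)>1$, that is, when
$r>\frac{2n}{n+2\mu}$.
\end{proof}

\section{Sobolev kernels and trace class operators}
\label{SEC:trace}

For kernels in the usual Sobolev spaces it is enough to truncate in one
variable.

\begin{proof}[Proof of Theorem \ref{THM:isotropic}]
We use \eqref{EQ:expansion} and \eqref{EQ:Sobolev} on $M\times M$, with the
charts $\kappa_\alpha\times\kappa_\beta$ and the partition of unity
$\chi_\alpha(x)\chi_\beta(y)$. Thus
\[
K(x,y)=\sum_{\alpha,\beta=1}^L\ \sum_{\xi,\eta\in\Zn}
\widehat K(\alpha,\beta,\xi,\eta)\,e_{\alpha,\xi}(x)\,e_{\beta,\eta}(y).
\]
Let $D$ be the sum of the terms with $|\eta|<R$. Grouping them according to
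$(\beta,\eta)$ shows that $D$ has rank at most $L(2R)^n\leq N_R$. As in
Lemma \ref{LEM:tail}, Parseval's identity gives
$\|K-D\|_{L^2}\leq CR^{-\mu}\|K\|_{H^\mu}$. We therefore have
\eqref{EQ:subsequence} with $\|K\|_{H^\mu}$ in place of $\|A\|_{L^2}$, and
conclude as before.
\end{proof}

Taking $r=1$, we recover the trace class criteria of
\cite[Section 4]{DR14}.

\begin{cor}
Suppose that $K\in\Hmix(M\times M)$ with $\mu_1+\mu_2>\frac n2$, or that
$K\in H^\mu(M\times M)$ with $\mu>\frac n2$. Then $T\in S_1(L^2(M))$.
\end{cor}

\begin{proof}
We have $\frac{2n}{n+2\mu}<1$ exactly when $\mu>\frac n2$, so Theorems
\ref{THM:main} and \ref{THM:isotropic} apply with $r=1$.
\end{proof}

\section{Schatten classes and hypoelliptic operators}
\label{SEC:hypo}

In this section we show that the argument requires nothing of $E_1$ and
$E_2$ beyond self-adjointness and one a priori inequality. For an elliptic
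operator of order $\nu_j$, that inequality is the basic elliptic estimate.
Powers are now understood in the sense of the spectral theorem, and
\eqref{EQ:B} is not used.

\begin{prop}\label{PROP:general}
For $j=1,2$, let $E_j$ be a non-negative self-adjoint operator on $L^2(M)$,
and suppose that for some $\nu_j>0$ every $f$ in its domain satisfies
\begin{equation}\label{EQ:apriori}
\|f\|_{H^{\nu_j}}\leq C\|(I+E_j)f\|_{L^2}.
\end{equation}
Let $\mu_j\geq0$ and $B_j=(I+E_j)^{-\mu_j/\nu_j}$. If $K$ is of the form
\eqref{EQ:mixed}, then
\[
s_k(T)\leq C\,k^{-\frac12-\frac{\mu_1+\mu_2}{n}}\|A\|_{L^2},\qquad k\geq1.
\]
\end{prop}

\begin{proof}
Let $\Pi_j$ be the spectral projection of $I+E_j$ for the interval
$[0,\varepsilon R^{\nu_j}]$. For $f$ in its range, Lemma \ref{LEM:tail} and
\eqref{EQ:apriori} give
\[
\|f-P_Rf\|_{L^2}\leq CR^{-\nu_j}\|(I+E_j)f\|_{L^2}
\leq C\varepsilon\|f\|_{L^2},
\]
with $C$ independent of $\varepsilon$ and $R$. Fix $\varepsilon>0$ with
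$C\varepsilon<1$. Then $P_R$ is injective on the range of $\Pi_j$, so
$\rank\Pi_j\leq L(2R)^n$. Moreover, the spectral theorem gives
$\|(I-\Pi_j)B_j\|\leq\varepsilon^{-\mu_j/\nu_j}R^{-\mu_j}$. The proof of
Theorem \ref{THM:main} now applies with
$D=(\Pi_1)_xK+(\Pi_2)_y(I-\Pi_1)_xK$.
\end{proof}

As an example, let $G$ be a compact Lie group of dimension $n$ with its
Haar measure. Let $\subl=X_1^2+\dots+X_m^2$, where the left-invariant
vector fields $X_i$ and their commutators $[X_i,X_l]$ span the Lie algebra.
The closure of $-\subl$ is non-negative and self-adjoint, and the
subelliptic estimate of Rothschild and Stein \cite{RS} reads in this case
\[
\|f\|_{H^1}\leq C\|(I-\subl)f\|_{L^2}.
\]
This gives \cite[Corollary 5.1]{DR14} without any prior knowledge of the
Schatten properties of $\subl$.

\begin{cor}
Let $\mu_1,\mu_2\geq0$, and let $K\in L^2(G\times G)$ satisfy
\[
(I-\subl)_x^{\mu_1/2}(I-\subl)_y^{\mu_2/2}K\in L^2(G\times G).
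\]
Then $T\in S_r(L^2(G))$ for every $r>\frac{2n}{n+\mu_1+\mu_2}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{PROP:general} with $E_j=-\subl$, $\nu_j=1$, and
$\mu_j/2$ in place of $\mu_j$.
\end{proof}

\end{document}
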